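\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Formality of derived intersections via the bar complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Grivaux: the derived
intersection of a quantized analytic cycle with a submanifold meeting it
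linearly is formal exactly when the excess conormal sequence splits. The
formality isomorphism is a single explicit morphism of complexes, defined on
the ordinary bar complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that two submanifolds $X$ and $Y$ of a complex manifold $Z$ intersect
\emph{linearly}, that is, they look locally like a pair of linear subspaces.
Put $T=X\cap Y$ and $\widehat N=(N_{X/Z})_{|T}$. The defect of transversality
is measured by the vector bundle $\E$ in the \emph{excess conormal sequence}
\begin{equation}\label{excess}
0\longrightarrow \E\overset{\alpha}{\longrightarrow}\widehat N^*
\overset{\pi}{\longrightarrow}N^*_{T/Y}\longrightarrow 0 .
\end{equation}
Classical intersection theory only needs the top Chern class of $\E^*$
\cite[\S 6.3]{Fu}, and $\mathrm{K}$-theory only needs the sheaves
$\Tor_k^{\oo_Z}(\oo_Y,\oo_X)\simeq\Lambda^k\E$. In the derived category one
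also wants to know how these sheaves are glued together in the derived
restriction
\[
\vartheta=j_{Y/Z}^*\,j_{X/Z*}\,\oo_X\in\Db(Y),
\]
and first of all whether $\vartheta$ is \emph{formal}, i.e.\ isomorphic to the
direct sum of its shifted cohomology sheaves. For $X=Y$ this was settled by
Arinkin and C\u{a}ld\u{a}raru.

\begin{Theorem}[\cite{AC}]
Let $X$ be a smooth closed subvariety of a smooth complex variety $Z$. The
complex $j_{X/Z}^*\,j_{X/Z*}\,\oo_X$ is formal exactly when $N_{X/Z}$ extends
to a vector bundle on the first formal neighbourhood of $X$.
\end{Theorem}

Such an extension exists if the first formal neighbourhood retracts onto $X$.
A retraction is called a \emph{quantization} of $X$ in \cite{Gr2}, where an
earlier construction of Kashiwara for this case is developed. The subject of
this note is the following result of Grivaux.

\begin{theorem}[{\cite[Theorem 1.1]{Gr1}}]\label{main}
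Let $(X,\sigma)$ be a quantized analytic cycle in a complex manifold $Z$, and
let $Y$ be a submanifold of $Z$ meeting $X$ linearly. Then $\vartheta$ is
formal in $\Db(Y)$ if and only if \eqref{excess} splits holomorphically. In
that case $\vartheta\simeq\bigoplus_{k\geq0}\Lambda^k\E\,[k]$.
\end{theorem}

By reduction to the diagonal, it characterizes the cycles which admit a
quantization.

\begin{theorem}[{\cite[Theorem 1.2]{Gr1}}]\label{criterion}
A submanifold $X$ of a complex manifold $Y$ admits a quantization if and only
if $j_{X^2/Y^2}^*\,\oo_{\Delta_Y}$ is formal in $\Db(X^2)$.
\end{theorem}

The main task in Theorem \ref{main} is to produce a \emph{global} morphism
from $\vartheta$ to $\bigoplus\Lambda^k\E\,[k]$, although the Koszul
resolutions of $\oo_X$ are only local. Grivaux starts from the
Atiyah--Kashiwara complex, a non-flat resolution of $\oo_X$ on the first
formal neighbourhood. He analyses its restriction to $Y$, compares it with a
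Koszul complex for a quantization given by coordinates, and passes from that
quantization to $\sigma$ by means of a local connection. Arinkin,
C\u{a}ld\u{a}raru and Hablicsek \cite{ACH}, who found the result independently
in the algebraic setting, use dg schemes to deduce it from the theorem of
\cite{AC} and a further local computation. The proof of the theorem of
\cite{AC} also consists in building a resolution on the first formal
neighbourhood and comparing it with Koszul complexes. More recently, Bozec and
Grivaux \cite[Theorem 2.6]{BG} gave a very short proof of the analogous
statement for Koszul complexes; it applies when $X$ is globally the zero locus
of a regular section of a vector bundle.

\medskip
Our observation is that no special resolution is needed. A quantization and a
splitting of \eqref{excess} combine into a derivation $D\colon\oo_Z\to\E$, and
on the ordinary bar complex computing $\vartheta$ the required morphism is
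\[
b\,[f_1|\cdots|f_k]\,a\longmapsto\frac{1}{k!}\,ab\;Df_1\wedge\cdots\wedge Df_k .
\]
It is a morphism of complexes by the Leibniz rule. It is onto in cohomology
because antisymmetric tensors give cycles, and it is then bijective by a count
of ranks. The argument uses no theorem on self-intersections, no comparison
morphism between resolutions and no change of quantization.

\medskip
The formula is modelled on the classical Hochschild--Kostant--Rosenberg map
(\cite{HKR}, \cite[\S 1.3]{Lo}), with $D$ in place of the de Rham
differential. Sheaves of bar complexes are a standard tool for the diagonal
embedding \cite{Sw,Ye}, and antisymmetrization followed by division by $k!$ is
also the last step in \cite{AC}. What we add is the direct application of this
formula to a pair of cycles, which we have not found in the literature. For
the reverse implication we claim no novelty: we use the adjunction argument
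from the proof of \cite[Theorem 2.6]{BG}, a close relative of the one in
\cite[\S 3]{ACH}. It replaces the quantized Hochschild--Kostant--Rosenberg
isomorphism, on which both proofs of this implication in \cite{Gr1} depend.
None of the results quoted above is assumed in what follows.

\section{Notations and conventions}

Submanifolds are closed, $j_{X/Z}$ is the inclusion of $X$ in $Z$, and
$j_{X/Z}^*$ is the derived pullback. A subscript such as ``$|Y$'' denotes
non-derived restriction. Sheaves on a submanifold are identified with their
direct images. We write $\s(\E)$ for the complex
$\bigoplus_{k\ge0}\Lambda^k\E\,[k]$ with zero differential. The term of lower
index $k$ of a complex sits in cohomological degree $-k$.

As usual on complex manifolds, $\Db(Y)$ is the derived category of complexes
of $\oo_Y$-modules with bounded coherent cohomology, and pullbacks are
computed with flat resolutions. For the variant with complexes of coherent
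sheaves, see Remark \ref{coherent}.

The symbol $\otimes_\C$ denotes the algebraic tensor product of sheaves of
complex vector spaces. No completion is taken, so the stalk of a tensor
product is the tensor product of the stalks.

\section{Quantized cycles and bar complexes}\label{bar}

Let $X$ be a submanifold of $Z$ with ideal sheaf $\I$. For a local section $f$
of $\oo_Z$, let $\bar f$ be its class modulo $\I^2$. If $f$ lies in $\I$, we
also write $df$ for this class, seen in $\I/\I^2=N^*_{X/Z}$.

A \emph{quantization} of $X$ is a morphism of sheaves of $\C$-algebras
$\sigma\colon\oo_X\to\oo_Z/\I^2$ which is a section of the projection; the
pair $(X,\sigma)$ is a \emph{quantized analytic cycle}. Define
\begin{equation}\label{delta}
\delta\colon\oo_Z\longrightarrow N^*_{X/Z},\qquad
\delta f=\bar f-\sigma(f_{|X}).
\end{equation}
Since $\I/\I^2$ has square zero, multiplying
$\bar f=\sigma(f_{|X})+\delta f$ by $\bar g=\sigma(g_{|X})+\delta g$ gives
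$\delta(fg)=f\,\delta g+g\,\delta f$. Thus $\delta$ is a $\C$-linear
derivation, and $\delta f=df$ for $f$ in $\I$.

\medskip
The \emph{bar complex} $\B$ of $\oo_X$ (see \cite[\S 8.6]{We}) does not
involve $\sigma$. Its terms are
\[
\B_k=\oo_Z\otimes_\C\oo_Z^{\otimes_\C k}\otimes_\C\oo_X\qquad(k\geq 0),
\]
with $\oo_Z$ acting on the first factor. Writing $b\,[f_1|\cdots|f_k]\,a$ for
$b\otimes f_1\otimes\cdots\otimes f_k\otimes a$, the differential is
\begin{equation}\label{boundary}
\begin{split}
\partial\bigl(b\,[f_1|\cdots|f_k]\,a\bigr)={}&bf_1\,[f_2|\cdots|f_k]\,a
+\sum_{i=1}^{k-1}(-1)^i\,b\,[f_1|\cdots|f_if_{i+1}|\cdots|f_k]\,a\\
&+(-1)^k\,b\,[f_1|\cdots|f_{k-1}]\,f_ka ,
\end{split}
\end{equation}
and the augmentation $\B_0\to\oo_X$ sends $b\,[\ ]\,a$ to $ba$. The augmented
complex is exact, because inserting a new first factor equal to $1$ is a
$\C$-linear contracting homotopy. Each stalk of $\B_k$ is a free module over
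the corresponding stalk of $\oo_Z$. Hence $\B$ is a flat resolution of
$\oo_X$, and for any submanifold $Y$ of $Z$ the object $\vartheta$ is
represented by $\B_{|Y}$. This complex is given by the same formulas, with $b$
now a section of $\oo_Y$.

\section{Linear intersections and Tor sheaves}\label{linear}

Assume that $X$ and $Y$ intersect linearly. By definition, near any point of
$T$ there are holomorphic coordinates on $Z$, divided into four groups
$x=(x_1,\dots,x_p)$, $y$, $t=(t_1,\dots,t_r)$ and $z$, such that
\[
X=\{x=0,\ t=0\},\qquad Y=\{y=0,\ t=0\}.
\]
The bundle $\widehat N^*=\oo_T\otimes_{\oo_Z}\I$ has the local basis
$dx_1,\dots,dx_p,dt_1,\dots,dt_r$. The map $\pi$ in \eqref{excess} is induced
by restriction of functions to $Y$, so $dt_1,\dots,dt_r$ is a local basis of
$\E$.

Since $\oo_T\otimes_{\oo_Z}\I\to\oo_T$ is zero, the connecting morphism of
$0\to\I\to\oo_Z\to\oo_X\to0$ gives a global identification
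\begin{equation}\label{tor}
\HH^{-1}(j_{T/Y}^*\,\vartheta)=\Tor_1^{\oo_Z}(\oo_T,\oo_X)\simeq\widehat N^*.
\end{equation}
Let $\eta\colon\vartheta\to j_{T/Y*}\,j_{T/Y}^*\,\vartheta$ be the unit of
adjunction.

\begin{lemma}\label{koszul}
The complex $\vartheta$ is exact outside $T$. Moreover:
\begin{enumerate}
\item[(i)] $\HH^{-k}(\vartheta)$ is a locally free $\oo_T$-module of the same
rank as $\Lambda^k\E$;
\item[(ii)] via \eqref{tor}, $\HH^{-1}(\eta)$ maps $\HH^{-1}(\vartheta)$
isomorphically onto $\E\subset\widehat N^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point outside $T$, one of $\oo_X$ and $\oo_Y$ has zero stalk. Near a
point of $T$, resolve $\oo_X$ by the Koszul complex $\K$ of the regular
sequence $(x,t)$, with generators $\xi_i$, $\tau_j$ whose boundaries are
$x_i$, $t_j$. On $Y$ the functions $t_j$ vanish, and $x$ is a regular sequence
defining $T$. So $\K_{|Y}$ is the tensor product over $\C$ of a resolution of
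$\oo_T$ with the exterior algebra on $\tau_1,\dots,\tau_r$, the latter having
zero differential. Therefore $\HH^{-k}(\vartheta)$ is free over $\oo_T$ on the
products $\tau_{j_1}\wedge\cdots\wedge\tau_{j_k}$ with $j_1<\dots<j_k$, which
gives (i).

The morphism $\eta$ is the restriction $\K_{|Y}\to\K_{|T}$, and the connecting
morphism \eqref{tor} sends $\tau_j$ to the class $dt_j$ of its boundary. This
gives (ii).
\end{proof}

\section{The formality morphism}\label{split}

\begin{proposition}\label{formality}
Let $X$ and $Y$ intersect linearly, and let $D\colon\oo_Z\to\E$ be a
$\C$-linear derivation such that $Df=df$ whenever $f$ vanishes on both $X$ and
$Y$. Then the formula
\[
\Phi\bigl(b\,[f_1|\cdots|f_k]\,a\bigr)
=\frac{1}{k!}\;a_{|T}\,b_{|T}\;Df_1\wedge\cdots\wedge Df_k
\]
defines a quasi-isomorphism $\Phi\colon\B_{|Y}\to\s(\E)$ of complexes of
$\oo_Y$-modules.
\end{proposition}

\begin{proof}
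The right-hand side is $\C$-multilinear, and $\oo_Y$-linear in $b$, so $\Phi$
is well defined and $\oo_Y$-linear. For $1\le i\le k$, put
\[
w_i=a_{|T}\,b_{|T}\,(f_i)_{|T}\;
Df_1\wedge\cdots\wedge Df_{i-1}\wedge Df_{i+1}\wedge\cdots\wedge Df_k .
\]
By \eqref{boundary} and the Leibniz rule,
\begin{equation}\label{telescope}
(k-1)!\;\Phi\,\partial\bigl(b\,[f_1|\cdots|f_k]\,a\bigr)
=w_1+\sum_{i=1}^{k-1}(-1)^i(w_i+w_{i+1})+(-1)^kw_k=0 .
\end{equation}
Thus $\Phi$ is a morphism of complexes.

Both complexes are exact outside $T$, so it remains to work in the coordinates
of \S\ref{linear}. Choose $g_1,\dots,g_k$ among $t_1,\dots,t_r$, and consider
the section
\[
c=\sum_{\nu\in\mathfrak S_k}\sgn(\nu)\;1\,[g_{\nu(1)}|\cdots|g_{\nu(k)}]\,1
\]
of $\B_{|Y}$. In $\partial c$, the first and last terms of \eqref{boundary}
vanish, because the $g_j$ vanish on $Y$ and on $X$ respectively. In the $i$-th
inner term, the contributions of $\nu$ and $\nu\circ(i,i+1)$ cancel. Hence $c$
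is a cycle, and
\[
\Phi(c)=Dg_1\wedge\cdots\wedge Dg_k=dg_1\wedge\cdots\wedge dg_k .
\]
These sections generate $\Lambda^k\E$, so
$\HH^{-k}(\Phi)\colon\HH^{-k}(\vartheta)\to\Lambda^k\E$ is onto. By Lemma
\ref{koszul}~(i), it is a surjection between locally free $\oo_T$-modules of
the same finite rank. It is therefore an isomorphism.
\end{proof}

Now suppose that $X$ is quantized and that \eqref{excess} splits. Choose a
retraction $\rho\colon\widehat N^*\to\E$ of $\alpha$, and put
\begin{equation}\label{D}
Df=\rho\bigl((\delta f)_{|T}\bigr),
\end{equation}
where $\delta$ is the derivation \eqref{delta}. This is a derivation. If $f$
vanishes on $X$ and on $Y$, then $(\delta f)_{|T}=df$ lies in $\ker\pi=\E$, so
$Df=df$. Proposition \ref{formality} gives $\vartheta\simeq\s(\E)$, which is
one half of Theorem \ref{main}.

\section{The converse}\label{converse}

If $\vartheta$ is formal, we can project it onto $\HH^{-1}(\vartheta)[1]$,
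which is isomorphic to $\E[1]$ by Lemma \ref{koszul}~(ii). So the next
statement completes the proof of Theorem \ref{main}.

\begin{proposition}\label{retraction}
Let $X$ and $Y$ intersect linearly. If there is a morphism
$u\colon\vartheta\to j_{T/Y*}\,\E[1]$ in $\Db(Y)$ such that $\HH^{-1}(u)$ is
an isomorphism, then \eqref{excess} splits.
\end{proposition}

\begin{proof}
By adjunction, $u=j_{T/Y*}(v)\circ\eta$ for a morphism
$v\colon j_{T/Y}^*\,\vartheta\to\E[1]$ in $\Db(T)$. By Lemma
\ref{koszul}~(ii), the isomorphism $\HH^{-1}(u)$ then factors as
\[
\HH^{-1}(\vartheta)\overset{\sim}{\longrightarrow}\E
\overset{\alpha}{\longrightarrow}\widehat N^*
\xrightarrow{\ \HH^{-1}(v)\ }\E .
\]
Hence $\HH^{-1}(v)\circ\alpha$ is invertible, and $\alpha$ has an
$\oo_T$-linear retraction.
\end{proof}

\begin{remark}
At the end of \S 6 of the preprint version of \cite{Gr1}, a morphism such as
$u$ is said to exist even when \eqref{excess} does not split. Proposition
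\ref{retraction} shows that this side remark must be restricted to the split
case. The statement of Theorem \ref{main} is not affected.
\end{remark}

\section{The criterion for quantization}

For completeness we deduce Theorem \ref{criterion}, following
\cite[\S 9]{Gr1}. Let $X$ be a submanifold of $Y$, given by $v=0$ in local
coordinates $(u,v)$, and let $(u,v,u',v')$ be the corresponding coordinates on
$Y^2$. The coordinates $x=u-u'$, $y=v'$, $t=v-v'$, $z=u'$ show that $\Delta_Y$
and $X^2$ intersect linearly along $\Delta_X$. The first projection quantizes
$\Delta_Y$. The conormal bundle of a diagonal being the cotangent bundle,
\eqref{excess} becomes
\begin{equation}\label{conormal}
0\longrightarrow N^*_{X/Y}\longrightarrow(\Omega^1_Y)_{|X}
\longrightarrow\Omega^1_X\longrightarrow0 .
\end{equation}
By Theorem \ref{main}, $j^*_{X^2/Y^2}\,\oo_{\Delta_Y}$ is formal if and only
if \eqref{conormal} splits.

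On the other hand, \eqref{delta} is a bijection between quantizations of $X$
and derivations $\delta\colon\oo_Y\to N^*_{X/Y}$ which agree with $d$ on the
ideal of $X$; its inverse is given by $\sigma(f_{|X})=\bar f-\delta f$.
Derivations from $\oo_Y$ to a coherent sheaf are the same as linear maps from
$\Omega^1_Y$ to that sheaf. So these derivations correspond to the retractions
of \eqref{conormal}, and Theorem \ref{criterion} follows.

\section{Complements}

\begin{remark}[Coefficients]
The differential of $\B_{|Y}$ and the morphism $\Phi$ are also linear for the
action of $\oo_X$ on the last factor. Tensoring over $\oo_X$ with a vector
bundle $V$ on $X$ turns $\B$ into the bar resolution of $V$, and gives
\[
j_{Y/Z}^*\,j_{X/Z*}V\simeq\s(\E)\otimes_{\oo_T}V_{|T}.
\]
This only requires the derivation $D$. One obtains $D$, without any
quantization, by composing the de Rham differential with a retraction of the
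inclusion $\E\to(\Omega^1_Z)_{|T}$. The existence of such a retraction is the
splitting condition in the main theorem of \cite{ACH}, whose base change
formula is thus recovered for vector bundles on complex manifolds.
\end{remark}

\begin{remark}[The algebraic case]
The proofs apply without change to smooth varieties over an algebraically
closed field, with the Zariski topology and with regular systems of parameters
in place of coordinates. Since $\Phi$ is zero on the terms of index greater
than the rank of $\E$, it suffices that the characteristic be zero or greater
than this rank.
\end{remark}

\begin{remark}[Coherent models]\label{coherent}
The sheaves $\B_k$ are not coherent in general. However, for $D$ as in
\eqref{D}, the morphism $\oo_X\to\s(\E)$ in $\Db(Z)$ adjoint to $\Phi$ can be
written with coherent sheaves only. Put $V_k=(N^*_{X/Z})^{\otimes k}$, and let
$\oo_Z$ act on $Q_k=V_{k+1}\oplus V_k$ by
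\[
f\cdot(w,v)=(fw+\delta f\otimes v,\ fv).
\]
As an extension of $V_k$ by $V_{k+1}$, the sheaf $Q_k$ is coherent. With the
differential $(w,v)\mapsto(v,0)$, the complex $Q$ resolves $\oo_X=V_0$; it is
the resolution of \cite{AC} for the extension $\sigma^*N^*_{X/Z}$. The
cancellation \eqref{telescope} shows that
\[
b\,[f_1|\cdots|f_k]\,a\longmapsto
b\cdot(0,\ a\,\delta f_1\otimes\cdots\otimes\delta f_k)
\]
is a morphism of resolutions $\B\to Q$. The map $\B\to\B_{|Y}\to\s(\E)$
factors through it: one projects $Q_k$ onto $V_k$, restricts to $T$, applies
$\rho$ to each factor, and takes the wedge product divided by $k!$. After
truncating $Q$, the roof $\oo_X\leftarrow Q\to\s(\E)$ consists of bounded
complexes of coherent sheaves.

Consequently, whenever the adjoint pair $(j_{Y/Z}^*,j_{Y/Z*})$ is defined on
the bounded derived categories of coherent sheaves, which is the convention
of \cite{Gr1}, the morphism $\Phi$ comes from these categories. It is an
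isomorphism there, since this is tested on cohomology sheaves. Conversely,
formality in that sense implies formality in ours. So Theorem \ref{main} holds
with either convention.
\end{remark}

\begin{thebibliography}{ACH}

\bibitem[AC]{AC} D.~Arinkin and A.~C\u{a}ld\u{a}raru,
\emph{When is the self-intersection of a subvariety a fibration?},
Adv. Math. \textbf{231} (2012), 815--842; arXiv:1007.1671.

\bibitem[ACH]{ACH} D.~Arinkin, A.~C\u{a}ld\u{a}raru and M.~Hablicsek,
\emph{Formality of derived intersections and the orbifold HKR isomorphism},
J. Algebra \textbf{540} (2019), 100--120; arXiv:1412.5233.

\bibitem[BG]{BG} T.~Bozec and J.~Grivaux,
\emph{Koszul complexes and derived intersections},
preprint (2025), arXiv:2506.21528.

\bibitem[Fu]{Fu} W.~Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gr1]{Gr1} J.~Grivaux,
\emph{Formality of derived intersections},
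Doc. Math. \textbf{19} (2014), 1003--1016; arXiv:1302.0237.

\bibitem[Gr2]{Gr2} J.~Grivaux,
\emph{The Hochschild--Kostant--Rosenberg isomorphism for quantized analytic
cycles}, Int. Math. Res. Not. (2014), no.~4, 865--913; arXiv:1109.0739.

\bibitem[HKR]{HKR} G.~Hochschild, B.~Kostant and A.~Rosenberg,
\emph{Differential forms on regular affine algebras},
Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem[Lo]{Lo} J.-L.~Loday,
\emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem[Sw]{Sw} R.~G.~Swan,
\emph{Hochschild cohomology of quasiprojective schemes},
J. Pure Appl. Algebra \textbf{110} (1996), 57--80.

\bibitem[We]{We} C.~A.~Weibel,
\emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\bibitem[Ye]{Ye} A.~Yekutieli,
\emph{The continuous Hochschild cochain complex of a scheme},
Canad. J. Math. \textbf{54} (2002), 1319--1337.

\end{thebibliography}

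\end{document}
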